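\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\done}{\ \ \ \ $\blacksquare$\bigskip}
\title{Arithmetic Progressions of Linear Length in Critical Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Call a subset of $\{1,\dots,N\}^D$ critical if it has the fewest three-term
arithmetic progressions among all subsets of its size. For every $D\geq2$ and
every positive density, we show that a critical set contains a full
$D$-dimensional grid of side $cN$. This is best possible apart from the
constant $c$. For $D=1$ we obtain, again at every density, an arithmetic
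progression of length $N^c$.
\end{abstract}

\section{Introduction}

Write $[N]=\{1,\dots,N\}$. For $S\subseteq[N]^D$, let $T(S)$ be the number of
pairs $(n,h)\in\Z^D\times\Z^D$ with $n-h,\,n,\,n+h\in S$. Thus progressions
are ordered, and those with $h=0$ are counted. We call $S$ \emph{critical} if
no subset of $[N]^D$ of the same size has a smaller value of $T$. By a
\emph{grid of side $L$} we mean a set $\{a+qn: n\in[L]^D\}$, where
$a\in\Z^D$ and $q$ is a positive integer.

Our result says that the best way to avoid short progressions always involves
very long ones.

\begin{theorem}\label{main}
Let $D\geq2$ and $0<d\leq1$. There is $c=c(d,D)>0$ such that, for all
sufficiently large $N$, every critical set $S\subseteq[N]^D$ with
$|S|\geq dN^D$ contains a grid of side at least $cN$.

Moreover, for every $0<d\leq1$ there is $c=c(d)>0$ such that, for all
sufficiently large $N$, every critical set $S\subseteq[N]$ with $|S|\geq dN$
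contains an arithmetic progression of length at least $N^c$.
\end{theorem}

Let us compare this with earlier work. Critical sets were introduced by Croot,
who worked in $\Z/p\Z$. He proved in \cite{croot} that those of positive
density contain progressions of length $\log^{1/4+o(1)}p$, and he obtained
approximate structure theorems in \cite{croot03,croot07}. Green and Sisask
\cite{gs} determined the critical sets in $\Z/p\Z$ whose density is close to
$1$. At general densities we know of no earlier bound of polynomial size,
either in a cyclic group or in a box.

Croot suggested sumsets as a benchmark. Following Bourgain \cite{bourgain},
Green \cite{green} showed that the sum of two dense subsets of $[N]$ contains
a progression of length $\exp(c\sqrt{\log N})$. Ruzsa \cite{ruzsa} showed that
it need not contain one of length $\exp(\log^{2/3+\epsilon}N)$. So critical
sets in a box are forced to contain much longer progressions than sumsets are.

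For dense sets the minimum of $T$ has order $N^{2D}$, by the argument of
Varnavides \cite{varnavides}. Its dependence on the density is the
quantitative problem in Roth's theorem; see \cite{km,raghavan}. The best known
examples at small density descend from Behrend's \cite{behrend}, and in their
modern form \cite{gw,ehps} they pull back a subset of a high-dimensional torus
along a generic homomorphism. Such sets contain no grid of linear size. By
Theorem \ref{main} the true minimizers are different when $D\geq2$. However
small the density, a positive proportion of the set is an entire residue
class, to a bounded modulus, inside a cube.
\bigskip

\noindent{\bf Comments:} Exact minimality is needed. At any density below $1$,
resampling an $\epsilon$ proportion of the points changes $T$ by
$O(\epsilon N^{2D})$ and leaves no progression longer than
$O_\epsilon(\log N)$.

The proof begins by passing to a limit on a group, in the manner of Szegedy
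\cite{szegedy} and of the arithmetic regularity lemma \cite{gt}. The
comparison with a randomly rounded function comes from \cite{croot}. The idea
that a minimizer is essentially the indicator of a level set of its first
variation comes from \cite{croot07}.

The new ingredient is the use of the boundary of the box. Moving one face and
rescaling gives an inequality of Pohozaev type, and this already yields length
$N^c$. For the linear bound, we replace an irrational frequency of the
minimizer by a frequency $\xi/N$, with $\xi$ large but fixed. On average this
costs $o(1/|\xi|)$. If the pattern at a face really depends on that frequency,
then a good choice of phase gains a constant times $1/|\xi|$, which
contradicts minimality.

We fall short of linear length when $D=1$. The hypothesis $D\geq2$ is used
only in Lemma \ref{lines}, through the fact that $D$ random profinite integers
have a finite greatest common divisor. Since the argument needs a boundary, it
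gives no new bound in $\Z/p\Z$. The constants $c$ come from compactness and
are not explicit.

\section{Proof of Theorem \ref{main}}

Fix $D\geq1$ and suppose that the theorem is false. Then there are
$N_j\to\infty$ and critical sets $S_j\subseteq[N_j]^D$, with densities bounded
away from $0$, such that $S_j$ contains no grid of side at least $N_j/j$ (if
$D\geq2$), or no progression of length at least $N_j^{1/j}$ (if $D=1$).

Fix a nonprincipal ultrafilter on the indices $j$. The symbol $\lim$ denotes
the limit along it, and ``for almost all $j$'' means for all $j$ in some member
of it. We usually omit the index $j$, and we identify $S$ with its indicator
function. From now on $d=\lim|S|/N^D>0$. We write $e(t)=e^{2\pi it}$.

Let $\Zh$ be the group of profinite integers, and let
$$
\Sigma\ =\ (\R\times\Zh)/\{(k,-k):k\in\Z\}.
$$
This is a compact connected group, and we regard $\R$ and $\Zh$ as subgroups
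of it. Its characters are $\chi_r(t+n)=e(rt+rn)$ for $r\in\Q$, where
$rn\in\Q/\Z$ is determined by $n$ modulo the denominator of $r$. Put
$$
K=\Sigma^{\mathbb N},\qquad G=\R^D\times\Zh^D\times K,\qquad
B=[0,1]^D\times\Zh^D\times K.
$$
Points of $G$ are written $p=(x,z,y)$. We use Lebesgue measure on $\R^D$ and
Haar probability measure on compact groups, and $|E|$ denotes the measure of
a set $E$ in any of these groups.

A \emph{weight} is a compactly supported Borel function $g:G\to[0,1]$. For a
weight $g$ define
\begin{align*}
P_g(h)&=\int g(p-h)g(p)g(p+h)\,dp,\qquad \Lambda(g)=\int P_g(h)\,dh,\\
F_g(p)&=\int\big(g(p-h)g(p+h)+2g(p+h)g(p+2h)\big)\,dh.
\end{align*}
For $\phi\geq0$ we have $\int\phi(2h)\,dh\leq\int\phi$. Indeed, doubling
contributes the factor $2^{-D}$ on $\R^D$, at most $2^D$ on $\Zh^D$, and $1$
on $K$. Expanding the products therefore gives, for any two weights,
\begin{align}
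\Lambda(g')&=\Lambda(g)+\int F_g\,(g'-g)+O(\|g'-g\|_1^2),\label{expand}\\
\|F_{g'}-F_g\|_\infty&\leq6\|g'-g\|_1.\label{lip}
\end{align}
Also $\int gF_g=3\Lambda(g)$. Since translation is continuous in $L^1$, the
functions $F_g$ and $P_g$ are continuous. Considering $P_g$ near $0$ shows
that $\Lambda(g)>0$ whenever $\int g>0$.

A \emph{minimizer} is a weight which minimizes $\Lambda$ among the weights
that vanish off $B$ and have integral $d$.

\begin{lemma}\label{limit}
There are a minimizer $f$ and homomorphisms $\pi=\pi_j:\Z^D\to G$, of the form
$\pi(n)=(n/N,\,n,\,y_j(n))$, such that for every $\phi\in C_c(G)$
\begin{equation}\label{equi}
\lim N^{-D}\sum_{n\in\Z^D}\phi(\pi n)=\int\phi,\qquad
\lim N^{-D}\sum_{n\in S}\phi(\pi n)=\int f\phi.
\end{equation}
\end{lemma}

\pf{the Lemma}
Let $\Theta$ be the group of sequences $\theta=(\theta_j)$ in $(\R/\Z)^D$. Let
$\Theta_0$ be the subgroup on which $\lim N_j\|\theta_j\|<\infty$, where
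$\|\cdot\|$ is the distance to $0$. Identify $(\Q/\Z)^D$ with a group of
constant sequences. All three groups are divisible, so we can write
$$
\Theta\ =\ \Theta_0\oplus(\Q/\Z)^D\oplus V.
$$
A torsion sequence is constant for almost all $j$, and so lies in the sum of
the first two summands. Hence $V$ is a vector space over $\Q$. It has infinite
dimension, as the constant sequences show.

If $\theta\notin\Theta_0$, then summing geometric series gives
\begin{equation}\label{geom}
\lim N^{-D}\sum_{n/N\in Q}e(\theta_j\cdot n)=0
\quad\mbox{for every box }Q\subset\R^D.
\end{equation}
Put $\hat S(\theta)=\lim N^{-D}\sum_{n\in S}e(\theta_j\cdot n)$. By
(\ref{geom}) and Bessel's inequality, the $\theta$ with $\hat S(\theta)\neq0$
have only countably many different components in $V$. Choose a subspace $V_0$
of countably infinite dimension containing these components, and identify $K$
with the dual of $V_0$. Let $y_j(n)\in K$ be the character
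$v\mapsto e(v_j\cdot n)$.

The characters of $G$ are indexed by
$(\xi,\tau,v)\in\R^D\times(\Q/\Z)^D\times V_0$. Composed with $\pi$, such a
character becomes $e((\xi/N+\tau+v_j)\cdot n)$. So the first formula in
(\ref{equi}) holds for a character multiplied by $1_Q(x)$: use (\ref{geom}) if
$(\tau,v)\neq0$, and a Riemann sum otherwise. By the Stone--Weierstrass theorem
it holds for any continuous function multiplied by $1_Q(x)$. The second limit
in (\ref{equi}) is then a positive functional dominated by integration over
$B$. It is therefore represented by a weight $f$ which vanishes off $B$, and
$\int f=d$.

It remains to prove minimality. Extend $T$ to functions on $\Z^D$ by
$T(a)=\sum_{n,h}a(n-h)a(n)a(n+h)$. Let $\phi$ be a continuous weight vanishing
off $B$. Applying (\ref{equi}) in each of the variables $n$ and $h$ gives
$\lim N^{-2D}T(\phi\circ\pi)=\Lambda(\phi)$. We claim that for every
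$\theta\in\Theta$,
$$
\Big|\lim N^{-D}\sum_n\big(S(n)-\phi(\pi n)\big)e(\theta_j\cdot n)\Big|
\ \leq\ \|f-\phi\|_1.
$$
If the $V$-component of $\theta$ lies in $V_0$, then
$e(\theta_j\cdot n)=\chi(\pi n)+o(1)$ on $[N]^D$ for some character $\chi$ of
$G$, and the limit is $\int(f-\phi)\chi$. Otherwise $\hat S(\theta)=0$, and
the contribution of $\phi$ vanishes by (\ref{geom}) and approximation by
characters. This proves the claim.

We apply the claim with $\theta_j$ chosen to maximize the modulus of the sum.
The identity $T(a)=\int\hat a(\theta)^2\hat a(-2\theta)\,d\theta$ and
Parseval's identity give
$|\lim N^{-2D}T(S)-\Lambda(\phi)|\leq3\|f-\phi\|_1$. Letting $\phi\to f$ in
$L^1$, we get $\lim N^{-2D}T(S)=\Lambda(f)$.

Now let $g$ be any weight vanishing off $B$ with $\int g=d$. Choose a random
set $S'\subseteq[N]^D$ by including each $n$ independently with probability
$\phi(\pi n)$. The variances of $|S'|$ and $T(S')$ are $O(N^D)$ and
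$O(N^{3D})$. So we can choose $S'$ with $\lim N^{-D}|S'|=\int\phi$ and
$\lim N^{-2D}T(S')=\Lambda(\phi)$. Adding or deleting at most
$(\|g-\phi\|_1+o(1))N^D$ points makes $|S'|=|S|$, and each point changes $T$
by at most $3N^D$. As $S$ is critical,
$\Lambda(f)\leq\Lambda(\phi)+3\|g-\phi\|_1$. Letting $\phi\to g$ finishes the
proof.\done

Write $F=F_f$. The next lemma locates $S$ in terms of $F$, with no exceptional
points.

\begin{lemma}\label{level}
Up to a null set, $f$ is the indicator of a Borel set $A\subseteq B$. If
$\lambda$ is the essential supremum of $F$ on $A$, then $F\geq\lambda$ almost
everywhere on $B\setminus A$. Finally, for each $\epsilon>0$ and almost all
$j$,
\begin{equation}\label{inside}
\{n\in[N]^D:F(\pi n)<\lambda-\epsilon\}\ \subseteq\ S.
\end{equation}
\end{lemma}

\pf{the Lemma}
Let $f_0=\min(f,1-f)$, and let $\psi=-\frac12{\rm Re}(\chi_1+\chi_2)$, a
function on $\Sigma$. Then $g(p,t)=f(p)+f_0(p)\psi(t)$ is a weight on
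$G\times\Sigma$. Since $K\times\Sigma\cong K$, it competes with $f$. Any two
terms of a random progression in $\Sigma$ are independent and uniform, so
$$
\Lambda(g)=\Lambda(f)+\Lambda(f_0)\sum_r\hat\psi(r)^2\hat\psi(-2r)
=\Lambda(f)-\frac{\Lambda(f_0)}{32}.
$$
Hence $f_0=0$ almost everywhere, and we may take $f=1_A$.

Suppose that $F<\lambda-\epsilon$ on a subset of $B\setminus A$ of positive
measure. Exchange a small piece of it for a piece of $A$, of the same measure,
on which $F>\lambda-\epsilon/2$. By (\ref{expand}) this lowers $\Lambda$,
which is impossible.

For the last assertion, put
$$
F_S(n)=N^{-D}\sum_h\big(S(n-h)S(n+h)+2S(n+h)S(n+2h)\big).
$$
Let $\phi$ be a continuous weight vanishing off $B$. Since $f$ is an indicator,
(\ref{equi}) gives
$$
\lim N^{-D}\sum_n|S(n)-\phi(\pi n)|
=\int\big(f(1-\phi)+(1-f)\phi\big)=\|f-\phi\|_1.
$$
As $p$ ranges over $B$, the integrands defining $F_\phi(p)$ have a common
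compact support and form a compact family in the uniform norm. So (\ref{equi})
holds uniformly for them. Using (\ref{lip}) and its discrete analogue, and
letting $\phi\to f$, we obtain
$$
\lim\ \max_{n\in[N]^D}|F_S(n)-F(\pi n)|=0.
$$
By (\ref{equi}), for almost all $j$ some $n'\in S$ has
$F(\pi n')>\lambda-\epsilon/2$. Replacing $n'$ by a point $n\notin S$ changes
$T(S)$ by $N^D(F_S(n)-F_S(n'))+O(1)$. This cannot be negative, and
(\ref{inside}) follows.\done

We now bring in the boundary. Suppose that a weight $g$ vanishes unless
$x\in I\times[0,1]^{D-1}$, where $I$ is an interval of length $\ell$.
Rescaling the coordinate $x_1$ shows that
\begin{equation}\label{scale}
\int g=d\ell\quad\Longrightarrow\quad\Lambda(g)\geq\ell^2\Lambda(f).
\end{equation}
On the other hand,
\begin{equation}\label{three}
\lambda d\ \geq\ \int fF\ =\ 3\Lambda(f).
\end{equation}
The next lemma exploits the difference between the $2$ in (\ref{scale}) and
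the $3$ in (\ref{three}).

\begin{lemma}\label{gap}
There is a point of $B$ at which $F<\lambda$.
\end{lemma}

\pf{the Lemma}
Suppose that $F\geq\lambda$ on $B$. Then $F=\lambda$ almost everywhere on $A$,
and $\lambda d=3\Lambda(f)$. Put $\epsilon=\Lambda(f)/2>0$.

We first show that $E=\{p\in B\setminus A:F(p)<\lambda+\epsilon\}$ has
positive measure. If not, the relatively open set
$\{p\in B:\lambda<F(p)<\lambda+\epsilon\}$ is null, and so it is empty. Then
$\{p\in B:F(p)=\lambda\}$ is open and closed in $B$, and agrees with $A$ up to
a null set. By connectedness it has the form $[0,1]^D\times U\times K$, with
$U$ open and nonempty. On this set a direct computation gives
$$
F(x,z,y)=a(z)\prod_{i=1}^D\min(x_i,1-x_i)+b(z),\qquad a(z)>0.
$$
This is not constant in $x$, which is a contradiction.

For small $\delta>0$, delete from $A$ its part with $x_1<\delta$. Then add a
piece of $E$, or delete a piece of $A$, lying in $\{x_1\geq\delta\}$ and of
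measure at most $\delta$, so that the total measure becomes $d(1-\delta)$. By
(\ref{scale}) and (\ref{expand}),
$$
(1-\delta)^2\Lambda(f)\ \leq\ \Lambda(f)-\lambda d\delta+\epsilon\delta
+O(\delta^2).
$$
Letting $\delta\to0$ gives $\Lambda(f)\leq\epsilon$, which is false.\done

This settles the case $D=1$, as follows. By Lemma \ref{gap} there are
$\epsilon>0$, a point $p_0$ and a neighborhood $U$ of $0$ such that $p_0+U+U$
lies in the interior of $B$, and $F<\lambda-\epsilon$ on it. We may take
$$
U=\{(x,z,y):\ |x|<\rho,\ z\in q\Zh,\ |v^{(i)}(y)-1|<\rho
\mbox{ for }1\leq i\leq r\},
$$
where $r\geq1$ and the $v^{(i)}\in V_0$ are characters of $K$. By
(\ref{equi}), for almost all $j$ some $n_0$ has $\pi n_0\in p_0+U$.
Dirichlet's theorem gives an integer $1\leq b\leq\sqrt N$ with
$\|bqv^{(i)}_j\|\ll N^{-1/(2r)}$ for every $i$. For large $N$ we then have
$\pi(kbq)\in U$ whenever $0\leq k\leq N^{1/(3r)}$. By (\ref{inside}), all the
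points $n_0+kbq$ lie in $S$, contrary to the choice of the sets $S_j$.
\bigskip

For the rest of the proof we assume $D\geq2$. We need the following
strengthening of Lemma \ref{gap}.

\begin{proposition}\label{fibre}
There are $x_0\in[0,1]^D$ and $z_0\in\Zh^D$ such that $F(x_0,z_0,y)<\lambda$
for every $y\in K$.
\end{proposition}

The proposition implies the theorem. By compactness of $K$, there are
$\epsilon>0$, a cube $Q\subset(0,1)^D$ and an integer $q\geq1$ such that
$F<\lambda-\epsilon$ on $Q\times(z_0+q\Zh^D)\times K$. By (\ref{inside}), for
almost all $j$ the set $S$ contains every $n\in NQ$ with
$n\equiv z_0\pmod q$. So it contains a grid of side $\gg N$, contrary to the
choice of the $S_j$.

If $f$ is invariant under translation by $K$, up to null sets, then so is $F$,
and the proposition is Lemma \ref{gap}. We therefore assume that it is not.
Then $a\mapsto|A\setminus(A+a)|$ is a continuous function on the connected
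group $K$ which vanishes at $0$, but not identically. So it takes every value
in some interval $[0,t_0]$ with $0<t_0\leq1$.

For $i\geq0$ let $t_i=2^{-i}t_0$, and choose $a_i\in K$ at which this function
equals $t_i$. Put $E_i^-=A\setminus(A+a_i)$ and $E_i^+=E_i^--a_i$. By Lemma
\ref{level} and (\ref{lip}), almost every $p\in E_i^-$ satisfies
$F(p)\leq\lambda\leq F(p-a_i)\leq F(p)+12t_i$. After discarding null sets we
have
\begin{equation}\label{band}
E_i^-\subseteq A,\quad E_i^+\subseteq B\setminus A,\quad |E_i^\pm|=t_i,\quad
|F-\lambda|\leq12t_i\mbox{ on }E_i^\pm.
\end{equation}
These sets let us correct the integral of a weight at price $\lambda$, with
only a quadratic error.

Define
$$
w=\max(\lambda-F,0),\qquad \kappa=\lambda d-2\Lambda(f).
$$
By (\ref{three}), $\kappa>0$. Write $x=(x_1,x')$, and let $\bar w$ be the mean
of $w$ over the face $\{x_1=0\}$ of $B$.

\begin{lemma}\label{upper}
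We have $\bar w\leq\kappa$.
\end{lemma}

\pf{the Lemma}
For small $\delta>0$, add to $A$ all the points with $-\delta<x_1<0$,
$x'\in[0,1]^{D-1}$ and $F<\lambda$. Choose $i$ with $\delta\leq t_i<2\delta$,
and use a piece of $E_i^+$ or $E_i^-$ to make the total measure $d(1+\delta)$.
By (\ref{scale}), (\ref{expand}), (\ref{band}) and the continuity of $w$,
$$
(1+\delta)^2\Lambda(f)\ \leq\ \Lambda(f)+\lambda d\delta-\bar w\delta
+o(\delta).
$$
Now let $\delta\to0$.\done

Split off the first coordinate of $K$, writing $K=\Sigma\times K'$ and
$y=(y_1,y')$. For $\beta\in\Sigma$ and $u\in\Zh^D$ put
$$
W(\beta,u)=\int_{[0,1]^{D-1}\times\Zh^D\times K'}
w(0,x',z,\beta+u\cdot z,y')\,dx'\,dz\,dy'.
$$
The following lemma is the main step.

\begin{lemma}\label{key}
We have $W(\beta,u)\geq\kappa$ for all $\beta$ and $u$.
\end{lemma}

\pf{Proposition \ref{fibre}, assuming Lemma \ref{key}}
The function $W(\cdot,0)$ is continuous and has mean $\bar w$. By Lemmas
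\ref{upper} and \ref{key} it is identically $\kappa$. Thus $\bar w=\kappa>0$,
and on the face $\{x_1=0\}$ the function $w$ is orthogonal to $\chi_1(y_1)$.

Now take any character $\chi=e(\xi\cdot x+\tau\cdot z)\,v(y)$ of $G$ with
$v\neq0$. Choose a basis of $V_0$ beginning with $v$, so that
$v(y)=\chi_1(y_1)$. Since $(\Q/\Z)^D$ is divisible, there is a homomorphism
$\Q\to(\Q/\Z)^D$ sending $1$ to $\tau$. Let $\sigma:\Zh^D\to\Sigma$ be its
dual, and take $y_1+\xi\cdot x+\sigma(z)$ as a new coordinate in place of
$y_1$. In the new coordinates $\chi=\chi_1(y_1)$.

This change of coordinates is an automorphism of $G$ which preserves $x$, the
subgroup $K$ and Haar measure. So $f$ remains a minimizer which is not
$K$-invariant, and this is all that the proofs of Lemmas \ref{upper} and
\ref{key} use. Hence $w$ is orthogonal to $\chi$ on the face. Since $\chi$ was
arbitrary and $w$ is continuous, $w$ does not depend on $y$ there. As
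$\bar w>0$, it is positive on some whole fibre $\{(x_0,z_0)\}\times K$.\done

To prove Lemma \ref{key} we restrict $f$ to certain cosets in $G$. Let
$H=\R^D\times\Zh^D\times K'$. This is a copy of $G$, so (\ref{expand}) and
(\ref{scale}) apply to weights on $H$. For
$\omega=(\beta,\xi,u)\in\Sigma\times\R\times\Zh^D$, define $J_\omega:H\to G$
by
$$
J_\omega(x,z,y')=(x,\ z,\ \beta+\xi x_1+u\cdot z,\ y').
$$
For fixed $\xi$ and $u$, the map $(\beta,s)\mapsto J_\omega(s)$ from
$\Sigma\times H$ to $G$ preserves measure. We write
$d\omega=d\beta\,d\xi\,du$, which is an infinite measure, and
$$
R_\omega\Phi=\int_H\Phi\circ J_\omega-\int_G\Phi.
$$
We need three estimates for this sampling error. The first is in the spirit of
Kaufman's proof of the projection theorem \cite{kaufman}. Implied constants in
(a) and (b) depend only on $D$.

\begin{lemma}\label{lines}
Let $\Phi$ be a bounded Borel function on $G$ which vanishes unless
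$x\in[-1,1]^D$. Then:

{\rm(a)} $\displaystyle\int|R_\omega\Phi|^2\,d\omega\ll\|\Phi\|_2^2$.

{\rm(b)} $\displaystyle\iint|R_{(0,\xi,u)}\Phi|^2\,d\xi\,du
\ll\|\Phi\|_\infty^2$.

{\rm(c)} If $\Phi$ is continuous, then as $X\to\infty$,
$$
\iint_{|\xi|\leq X}\Big(1-\frac{|\xi|}X\Big)R_{(0,\xi,u)}\Phi\ d\xi\,du
=o(\log X).
$$
\end{lemma}

\pf{Lemma \ref{lines}}
Integrate out $x'$ and $y'$, and subtract the mean in $y_1$. We may then assume
that $\Phi=\Phi(x,z,y)$ is a function on $[-1,1]\times\Zh^D\times\Sigma$ with
mean zero in $y$, and that
$$
R_\omega\Phi=\iint\Phi(x,z,\beta+\xi x+u\cdot z)\,dx\,dz.
$$
For a function $\phi$ on $\R\times\Zh^D$ we write
$\hat\phi(t,\tau)=\iint\phi(\xi,u)e(t\xi+\tau\cdot u)\,d\xi\,du$, where
$t\in\R$ and $\tau\in(\Q/\Z)^D$.

(a) Expand $\Phi=\sum_{r\neq0}\Phi_r(x,z)\chi_r(y)$ in $L^2$. As a function of
$\beta$, the error $R_\omega\Phi$ has Fourier coefficients
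$\hat\Phi_r(r\xi,ru)$. If $r=a/b$ in lowest terms, then $ru$ is uniformly
distributed over $b^D$ points. Plancherel's theorem gives
$$
\iint|\hat\Phi_r(r\xi,ru)|^2\,d\xi\,du\ \leq\ |r|^{-1}b^{-D}\|\Phi_r\|_2^2
\ \leq\ \|\Phi_r\|_2^2,
$$
and we sum over $r$.

(b) For $M\geq1$, let $Z_M$ be the set of points $Mz'$, where $z'\in\Zh^D$ is
not divisible by any prime. These sets are disjoint, and
$|Z_M|=M^{-D}/\zeta(D)$. Since $D\geq2$, they cover almost all of $\Zh^D$.

We argue by duality. Let $\phi\in C_c(\R\times\Zh^D)$ with $\|\phi\|_2=1$. For
fixed $x$ and $z$, the image of the measure $\phi\,d\xi\,du$ under
$(\xi,u)\mapsto\xi x+u\cdot z$ has Fourier coefficients $\hat\phi(rx,rz)$. If
these are square summable, that measure has a density in $L^2(\Sigma)$. Hence
\begin{equation}\label{dual}
\Big|\iint\phi\cdot R_{(0,\xi,u)}\Phi\ d\xi\,du\Big|
\leq\|\Phi\|_\infty\iint_{|x|\leq1}
\Big(\sum_{r\neq0}|\hat\phi(rx,rz)|^2\Big)^{1/2}dx\,dz.
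\end{equation}
Consider the region $\nu<|x|\leq2\nu$, $z\in Z_M$. Write $rM=a/b$ in lowest
terms. As $z$ ranges over $Z_M$, the point $rz$ is uniform among the elements
of order exactly $b$ in $(\Q/\Z)^D$, and there are at least $b^D/\zeta(D)$ of
these. Substituting $t=rx$, we see that the integral of
$\sum_{r\neq0}|\hat\phi(rx,rz)|^2$ over the region is
$$
\ll\ |Z_M|\sum_{b\geq1}b^{-D}\sum_{{\rm ord}\,\tau=b}\int|\hat\phi(t,\tau)|^2
\sum_{a:\ \nu<|t|bM/|a|\leq2\nu}\frac{bM}{|a|}\ dt\ \ll\ M|Z_M|.
$$
The last step holds because $|a|$ is confined to a dyadic range. By the
Cauchy--Schwarz inequality, the region contributes $\ll(\nu M)^{1/2}|Z_M|$ to
the integral on the right of (\ref{dual}). The sum of this over
$\nu=1/2,1/4,\dots$ and $M\geq1$ converges.

(c) Let $\xi$ be random with density $X^{-1}(1-|\xi|/X)$ on $[-X,X]$, and let
$u$ be uniform. Let $I(x,z)$ be the expectation of
$\Phi(x,z,\xi x+u\cdot z)$. We must estimate $X\iint I\,dx\,dz$.

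Let $z\in Z_M$ and $L=X|x|>0$. Then $u\cdot z$ is uniform on $M\Zh$. So the
Fourier coefficient at $r\neq0$ of the law of $\xi x+u\cdot z$ is
$(\sin(\pi rL)/(\pi rL))^2$ if $rM\in\Z$, and is zero otherwise. Summing these
coefficients gives $|I|\leq CM^2/L^2$, where $C$ depends only on $\Phi$.

We can also approximate $\Phi$ uniformly by finite sums
$\sum_{r\neq0}\phi_r(x,z)\chi_r(y)$ with bounded coefficients. This shows that
$|I|\leq\epsilon(L)$, where $\epsilon$ is a bounded function which depends only
on $\Phi$ and decreases to $0$. Therefore
$$
X\iint|I|\,dx\,dz\ \leq\ 2\sum_{M\geq1}M^{-2}
\int_0^X\min\big(\epsilon(L),\,CM^2/L^2\big)\,dL.
$$
The last integral is $O(\min(M,X))$. It is also $o(M)$ as $M\to\infty$,
uniformly in $X$, as we see by putting $L=Mt$ and using dominated convergence.
So the terms with $M\leq X$ contribute $o(\log X)$, and the others contribute
$O(1)$.\done

\pf{Lemma \ref{key}}
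Let $g_\omega=f\circ J_\omega$, which is an indicator function on $H$, and put
$$
Y(\omega)=\Lambda(g_\omega)-\Lambda(f)-\lambda\Big(\int g_\omega-d\Big).
$$
This is a bounded function of $\omega$. We have
$J_\omega(s+h)=J_\omega(s)+J_{(0,\xi,u)}(h)$. So averaging over $\beta$ gives
$\int Y\,d\beta=R_{(0,\xi,u)}P_f$, and Lemma \ref{lines}(c) yields
\begin{equation}\label{small}
\int_{|\xi|\leq X}\Big(1-\frac{|\xi|}X\Big)Y(\omega)\,d\omega=o(\log X).
\end{equation}
We shall show that the left side is $\gg\log X$ if the lemma fails.

We first compare the first variations of $g_\omega$ and $f$. For $p\in B$ let
$$
\Phi_p(h)=f(p-h)f(p+h)+2f(p+h)f(p+2h),\qquad
\eta(p,\xi,u)=R_{(0,\xi,u)}\Phi_p.
$$
Whenever $p=J_\omega(s)\in B$ we have $F_{g_\omega}(s)=F(p)+\eta(p,\xi,u)$.
By Lemma \ref{lines}(b),
\begin{equation}\label{eta}
\iint|\eta(p,\xi,u)|^2\,d\xi\,du\ll1\quad\mbox{uniformly for }p\in B.
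\end{equation}

Suppose that $W<\kappa$ somewhere. For $\delta\geq0$, let $C_\delta\subset H$
be the slab $0\leq x_1<\delta$, $x'\in[0,1]^{D-1}$. Since $w$ is uniformly
continuous, there are a nonempty open set $O\subseteq\Sigma\times\Zh^D$ and
constants $\alpha>0$, $0<\rho<1$ and $\xi_0\geq1$ with the following property.
If $(\beta,u)\in O$, $|\xi|\geq\xi_0$ and $\delta=\rho/|\xi|$, then
\begin{equation}\label{poor}
\int_{C_\delta}w\circ J_\omega\ \leq\ (\kappa-\alpha)\delta.
\end{equation}
Here we have used that $|\xi x_1|\leq\rho$ on $C_\delta$. Define
$\delta=\delta(\omega)$ to be $\rho/|\xi|$ if $(\beta,u)\in O$, and $0$
otherwise. Then (\ref{poor}) holds whenever $|\xi|\geq\xi_0$.

Next we sort the parameters by the size of their sampling errors. Put
$$
\Delta(\omega)=\frac1{|\xi|}
+\Big(|R_\omega f|^2+\sum_{i\geq0}\sum_\pm|R_\omega1_{E_i^\pm}|^2\Big)^{1/2}.
$$
Since $\sum t_i<\infty$, Lemma \ref{lines}(a) shows that $\Delta^2$ is
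integrable over $|\xi|\geq\xi_0$. For $i\geq0$ let
$$
\Omega_i=\{\omega:\ |\xi|\geq\xi_0,\ \ t_i/8<\Delta(\omega)\leq t_i/4\}.
$$
These sets are disjoint, the complement of their union has finite measure, and
\begin{equation}\label{sumsq}
\sum_it_i^2\,|\Omega_i|<\infty.
\end{equation}
Since $\Delta\geq1/|\xi|$, only $O(\log X)$ of them meet $\{|\xi|\leq X\}$.

Fix $\omega\in\Omega_i$, and put $L^\pm=J_\omega^{-1}(E_i^\pm)$. Then
$g_\omega=1$ on $L^-$ and $g_\omega=0$ on $L^+$. Both sets have measure between
$3t_i/4$ and $5t_i/4$, while $|C_\delta|=\delta\leq t_i/4$.

Set $g_\omega$ to zero on $C_\delta$. The integral of the resulting function
differs from $d(1-\delta)$ by at most $|R_\omega f|+\delta\leq t_i/4$. We can
therefore add a piece of $L^+\setminus C_\delta$, or delete a piece of
$L^-\setminus C_\delta$, to obtain an indicator function $g'$ with
$\int g'=d(1-\delta)$. It vanishes unless
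$x\in[\delta,1]\times[0,1]^{D-1}$, and $\|g'-g_\omega\|_1\leq t_i/2$.

Apply (\ref{scale}) to $g'$, and expand about $g_\omega$ using (\ref{expand}).
By (\ref{band}), (\ref{poor}) and the inequality $(\lambda-F)f\leq w$, we get
$$
(1-2\delta)\Lambda(f)\ \leq\ \Lambda(g_\omega)
+\lambda\Big(d(1-\delta)-\int g_\omega\Big)+(\kappa-\alpha)\delta
+O(t_i^2)+{\cal E}(\omega),
$$
where
$$
{\cal E}(\omega)=\int_{C_\delta\cup L^+\cup L^-}
|\eta(J_\omega(s),\xi,u)|\,ds.
$$
Since $\kappa=\lambda d-2\Lambda(f)$, this says that
\begin{equation}\label{gain}
Y(\omega)\ \geq\ \alpha\delta(\omega)-O(t_i^2)-{\cal E}(\omega)
\qquad(\omega\in\Omega_i).
\end{equation}

We insert (\ref{gain}) into the left side of (\ref{small}). The parameters
outside $\bigcup\Omega_i$ contribute $O(1)$, because $Y$ is bounded. The terms
$O(t_i^2)$ contribute $O(1)$, by (\ref{sumsq}). The terms
$\alpha\delta(\omega)$ contribute $2\alpha\rho|O|\log X+O(1)$. It remains to
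bound the contribution of ${\cal E}$.

On $C_\delta$ we have $|\xi|\leq1/x_1$. Integrating first in $\beta$, and then
using the Cauchy--Schwarz inequality with (\ref{eta}), we see that the slabs
contribute at most
$$
\int_B\iint_{|\xi|\leq1/x_1}|\eta(p,\xi,u)|\,d\xi\,du\,dp
\ \ll\ \int_0^1x_1^{-1/2}\,dx_1\ \ll\ 1.
$$
In the same way, the sets $L^\pm$ with $\omega\in\Omega_i$ contribute at most
$$
\big(3t_i|\Omega_i|\big)^{1/2}
\Big(\int_{E_i^+\cup E_i^-}\iint|\eta(p,\xi,u)|^2\,d\xi\,du\,dp\Big)^{1/2}
\ \ll\ t_i|\Omega_i|^{1/2}.
$$
Only $O(\log X)$ values of $i$ occur. By (\ref{sumsq}) and the Cauchy--Schwarz
inequality, their total is $O(\sqrt{\log X})$.

Thus the left side of (\ref{small}) is at least
$2\alpha\rho|O|\log X-O(\sqrt{\log X})$, which is a contradiction. This proves
Lemma \ref{key}, and with it Proposition \ref{fibre} and Theorem
\ref{main}.\done

\end{document}
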